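\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\intR}{\int_{\R^3}}

\title[Stable standing waves with a doping profile]
{A short proof of the existence of stable standing waves for the
Schr\"odinger-Poisson system with a doping profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Colin and Watanabe on
$L^2$-constraint minimizers for the nonlinear Schr\"odinger-Poisson system
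with a doping profile. We minimize the energy per unit mass on an $L^2$-ball
and compare a minimizer with one fixed dilation of itself. This comparison
shows both that the minimizer has full mass and that its Lagrange multiplier
is positive. Neither strict sub-additivity nor the Pohozaev identity is used.
The proof works for every mass above the threshold of the undoped problem and
every nonnegative profile that is small in $L^{6/5}$, characteristic
functions included.
\end{abstract}

\maketitle

\section{Introduction}

We study the nonlinear Schr\"odinger-Poisson system
\begin{equation}\label{eq:SP}
\begin{cases}
-\Delta u+\omega u+e\phi u=|u|^{p-1}u\\
-\Delta\phi=\frac e2\left(|u|^2-\rho(x)\right)
\end{cases}
\quad\text{in }\R^3,
\end{equation}
with $e>0$ and $2<p<\frac73$. Its solutions give the standing waves
$\psi=e^{i\omega t}u$ of the evolution problem
\begin{equation}\label{eq:TSP}
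\begin{cases}
i\psi_t+\Delta\psi-e\phi\psi+|\psi|^{p-1}\psi=0,\\
-\Delta\phi=\frac e2\left(|\psi|^2-\rho(x)\right),\qquad
\psi(0,\cdot)=\psi_0 .
\end{cases}
\end{equation}
In semiconductor models the \textit{doping profile} $\rho$ is the density of
a fixed background charge; see \cite{MRS}.

For $\rho\equiv0$ and this range of $p$, minimizers of prescribed mass were
obtained in \cite{BS1,JL}. The doped system without the power nonlinearity
was treated in \cite{Ben}. Colin and Watanabe \cite{CW} proved the existence
and stability of minimizers of prescribed mass for \eqref{eq:SP}. Later work
on the doped system concerns ground states \cite{CW2,HHZ} and instability
\cite{CW3}. The aim of the present paper is to simplify the proof of the main
theorem of \cite{CW}, of which we know no other proof.

We first fix the notation. Write $H^1=H^1(\R^3,\C)$ and
$\|\cdot\|_q=\|\cdot\|_{L^q(\R^3)}$, and put
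\[
D(f,g):=\frac{e^2}{32\pi}\intR\intR\frac{f(x)g(y)}{|x-y|}\,dx\,dy,
\qquad
\phi_u:=\frac{e}{8\pi|x|}*\left(|u|^2-\rho\right).
\]
For $u\in H^1$ and $\rho\in L^{6/5}(\R^3)$, the function $\phi_u$ is the
solution in $D^{1,2}(\R^3)$ of the second equation in \eqref{eq:SP}.
The energy is
\[
\mathcal E(u):=\frac12\|\nabla u\|_2^2-\frac1{p+1}\|u\|_{p+1}^{p+1}
+D\left(|u|^2-\rho,\,|u|^2-\rho\right),
\]
and the minimization problem is
\begin{equation}\label{eq:min}
\mathcal C(\mu):=\inf_{u\in B(\mu)}\mathcal E(u),\qquad
B(\mu):=\{u\in H^1 : \|u\|_2^2=\mu\}.
\end{equation}
Let $\mathcal M(\mu)$ be its set of minimizers. We denote by $E_\infty$ the
energy with $\rho\equiv0$ and set
\[
\mu^*:=\inf\Big\{m>0 : \inf_{B(m)}E_\infty<0\Big\}.
\]
It is known that $0<\mu^*<\infty$ \cite{JL}, but we use only the definition.
Our assumption on the profile is
\begin{equation}\label{eq:rho}
\rho\in L^{6/5}(\R^3),\qquad \rho\ge0,\qquad \rho\not\equiv0 .
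\end{equation}

\begin{theorem}[Existence of a minimizer]\label{thm:main}
Let $2<p<\frac73$, $e>0$ and $\mu>\mu^*$. There is $\rho_0>0$, depending only
on $p$, $e$ and $\mu$, such that the following holds whenever $\rho$
satisfies \eqref{eq:rho} and $\|\rho\|_{6/5}\le\rho_0$.

The infimum \eqref{eq:min} is attained, and every minimizing sequence has a
subsequence converging in $H^1$ to a minimizer. Every minimizer $u$ solves
\eqref{eq:SP} with $\phi=\phi_u$ and a positive Lagrange multiplier $\omega$.
\end{theorem}

This contains \cite[Theorem 1.1]{CW}. That theorem gives a minimizer with
positive multiplier under \eqref{eq:rho} and the following further
hypotheses:
\begin{enumerate}
\item[(a)] $\mu>2\cdot2^{\frac1{2p-4}}\mu^*$;
\item[(b)] $\|\rho\|_{6/5}+\|x\cdot\nabla\rho\|_{6/5}$ is small;
\item[(c)] $\rho\in L^q_{loc}(\R^3)$ for some $q>3$, and
$\rho(x)\le C(1+|x|^\alpha)^{-1}$ for some $\alpha>2$;
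\item[(d)] the bottom of the spectrum of
$-\Delta-\big(\frac{e^2}{4\pi|x|}*\rho\big)$ is zero.
\end{enumerate}

The compactness in Theorem \ref{thm:main} yields the stability result
\cite[Theorem 1.2]{CW}, here without translations.

\begin{theorem}[Orbital stability]\label{thm:stab}
In the setting of Theorem \ref{thm:main}, to each $\varepsilon>0$ there
corresponds $\delta>0$ with the following property. If $\psi_0\in H^1$ lies
within distance $\delta$ of $\mathcal M(\mu)$, then the solution
$(\psi,\phi)$ of \eqref{eq:TSP} is global and
\[
\sup_{t>0}\inf_{u\in\mathcal M(\mu)}
\Big\{\|\psi(t)-u\|_{H^1}+\|\nabla(\phi(t)-\phi_u)\|_2\Big\}<\varepsilon .
\]
\end{theorem}

Let us describe the idea of the proof. In \cite{CW}, dichotomy is excluded by
a strict sub-additivity inequality, proved separately in several ranges of
the masses by scaling arguments inspired by \cite{ZZ}. The sign of $\omega$
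is then deduced from the Pohozaev identity. Both steps differentiate the
doping term along dilations, which brings in $x\cdot\nabla\rho$.

We minimize instead the energy per unit mass over $0<\|u\|_2^2\le\mu$. For
this problem any nonzero weak limit of a minimizing sequence is a minimizer,
so the main task is to show that a minimizer $u$ has mass $\mu$. The doping
term is quadratic in $u$, so its contribution to the quotient is constant on
the ray $t\mapsto tu$. Hence it suffices to show that the power term dominates
the Coulomb repulsion at $u$, and the same inequality gives $\omega>0$. We
obtain it by comparing $u$ with a \textit{single} dilation $u_\lambda$. In
this comparison the doping term of $u_\lambda$ has a favorable sign and is
discarded, while that of $u$ is small.

\begin{remark}
The closest earlier method is that of Bellazzini and Siciliano \cite{BS2}.
For translation invariant problems, they derive strict sub-additivity by
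showing that the ratio of least energy to mass is minimal only at the largest
admissible mass. They do so by differentiating along scalings. Xu and Luo
\cite{XL} follow this scheme for a variable coefficient in the power term,
under conditions on its radial derivative. The energy per particle is also
minimized in \cite{FL}, for the liquid drop model, and the $L^2$-sphere is
replaced by a ball in \cite{BM}. Our compactness tools are those of Brezis
and Lieb \cite{BL} and Lions \cite{L}.

What we add is the one-sided comparison \eqref{eq:key}, which replaces the
derivative along dilations. We also work with the quotient itself, so that no
continuity or monotonicity of the least energy as a function of the mass is
needed. No existence result for the undoped problem is used.
\end{remark}

Section 2 contains two preliminary lemmas, and Section 3 the proof of
Theorem \ref{thm:main}. Stability is deduced in Section 4. Section 5 comments
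on characteristic functions and on large profiles.

\section{Variational formulation and preliminaries}

From now on $p$, $e$ and $\mu>\mu^*$ are fixed and \eqref{eq:rho} holds.
Constants denoted by $C$ or $C_0$ depend only on $p$ and $e$.

\subsection{Decomposition of the energy}
The Hardy-Littlewood-Sobolev inequality \cite[Theorem 4.3]{LL} states that
\begin{equation}\label{eq:HLS}
|D(f,g)|\le C\|f\|_{6/5}\|g\|_{6/5}.
\end{equation}
Since $u\mapsto|u|^2$ is a continuous quadratic map from $H^1$ to $L^{6/5}$,
the nonnegative functionals
\[
P(u):=\frac1{p+1}\|u\|_{p+1}^{p+1},\qquad
R(u):=D(|u|^2,|u|^2),\qquad
W(u):=2D(\rho,|u|^2)
\]
are of class $C^1$ on the real Hilbert space $H^1$. By \eqref{eq:rho},
$W(u)>0$ for $u\ne0$. We have
\[
E_\infty(u)=\frac12\|\nabla u\|_2^2+R(u)-P(u),\qquad
E(u):=\mathcal E(u)-D(\rho,\rho)=E_\infty(u)-W(u).
\]
Define the energy per unit mass and its infimum by
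\[
Q(u):=\frac{E(u)}{\|u\|_2^2},\qquad
\ell:=\inf\{Q(u) : u\in H^1,\ 0<\|u\|_2^2\le\mu\}.
\]
We say that $u$ \textit{attains} $\ell$ if $0<\|u\|_2^2\le\mu$ and
$Q(u)=\ell$.

Because $\mu>\mu^*$, we can fix $w\in H^1$ and $a>0$, independent of $\rho$,
with $0<\|w\|_2^2\le\mu$ and $E_\infty(w)<-a\|w\|_2^2$. As $W\ge0$, this gives
$\ell<-a$. Thus every minimizing sequence for $\ell$ eventually lies in
\[
\Sigma:=\{u\in H^1 : 0<\|u\|_2^2\le\mu,\ Q(u)\le-a\}.
\]

\subsection{Scaling properties}
Put $\gamma:=\frac32(p-1)$, so that $\frac32<\gamma<2$. We fix once and for
all a number $\lambda=\lambda(p)>1$ such that
\[
\lambda^\gamma\ge\tfrac12(\lambda+\lambda^2).
\]
It exists because the two sides agree at $\lambda=1$, where their derivatives
are $\gamma$ and $\frac32$. The dilation
$u_\lambda(x):=\lambda^{3/2}u(\lambda x)$ preserves the mass, and multiplies
$\|\nabla u\|_2^2$, $R(u)$, $P(u)$ by $\lambda^2$, $\lambda$,
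$\lambda^\gamma$ respectively. Hence, for all $u\in H^1$,
\begin{equation}\label{eq:dil}
E_\infty(u_\lambda)-\lambda^2E_\infty(u)
=(\lambda^2-\lambda^\gamma)P(u)-(\lambda^2-\lambda)R(u)
\le\frac{\lambda^2-\lambda}{2}\big(P(u)-2R(u)\big).
\end{equation}

\subsection{Estimates of the energy}
The next lemma determines the constant $\rho_0$.

\begin{lemma}\label{lem:est}
There are $\rho_0,K>0$, depending only on $p$, $e$ and $\mu$, such that if
$\|\rho\|_{6/5}\le\rho_0$, then $\ell>-\infty$ and
\[
\|u\|_{H^1}^2\le K\|u\|_2^2,\qquad \lambda^2E_\infty(u)\le E(u)
\qquad\text{for all }u\in\Sigma .
\]
\end{lemma}

\begin{proof}
For $u\neq0$ let $X:=\|\nabla u\|_2/\|u\|_2$. The Gagliardo-Nirenberg
inequality and \eqref{eq:HLS} give
\[
P(u)\le C_0X^\gamma\|u\|_2^{p+1},\qquad
W(u)\le C\|\rho\|_{6/5}\|u\|_{12/5}^2
\le C_0\|\rho\|_{6/5}X^{1/2}\|u\|_2^2 .
\]
Since $R\ge0$, it follows that
\begin{equation}\label{eq:coer}
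Q(u)\ge\tfrac12X^2-C_0\|u\|_2^{p-1}X^\gamma-C_0\|\rho\|_{6/5}X^{1/2}.
\end{equation}
Let $\|\rho\|_{6/5}\le1$. As $\gamma<2$, \eqref{eq:coer} shows that
$\ell>-\infty$ and that $1+X^2\le K$ on $\Sigma$ for some $K=K(p,e,\mu)$.
This is the first inequality. Now set
\[
\rho_0:=\min\Big\{1,\ \frac{(1-\lambda^{-2})\,a}{C_0K^{1/4}}\Big\}.
\]
If $\|\rho\|_{6/5}\le\rho_0$ and $u\in\Sigma$, then
$W(u)\le(1-\lambda^{-2})a\|u\|_2^2\le-(1-\lambda^{-2})E(u)$. Therefore
$E_\infty(u)=E(u)+W(u)\le\lambda^{-2}E(u)$.
\end{proof}

We recall the Brezis-Lieb lemma \cite{BL}: if $1\le q<\infty$, $\{u_n\}$ is
bounded in $L^q$ and $u_n\to u$ a.e., then
$\|u_n\|_q^q=\|u\|_q^q+\|u_n-u\|_q^q+o(1)$. It has the following standard
consequence.

\begin{lemma}\label{lem:split}
Let $u_n\to u$ weakly in $H^1$ and a.e., and put $r_n:=u_n-u$. Then
\[
W(r_n)\to0\qquad\text{and}\qquad E(u_n)\ge E(u)+E(r_n)+o(1).
\]
\end{lemma}

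\begin{proof}
The sequence $\{r_n\}$ is bounded in $L^{12/5}$ and tends to $0$ a.e. Hence
$|r_n|^2\rightharpoonup0$ in $L^{6/5}$ and $|r_n|^{6/5}\rightharpoonup0$ in
$L^2$. The first convergence and \eqref{eq:HLS} give $W(r_n)\to0$. Testing the
second against $|u|^{6/5}\in L^2$ gives $\|ur_n\|_{6/5}\to0$, so that
$|u_n|^2-|u|^2-|r_n|^2\to0$ in $L^{6/5}$. By \eqref{eq:HLS} and
$D(|u|^2,|r_n|^2)\ge0$, we obtain
\[
R(u_n)\ge R(u)+R(r_n)+o(1),\qquad W(u_n)=W(u)+W(r_n)+o(1).
\]
Finally $P(u_n)=P(u)+P(r_n)+o(1)$ by the Brezis-Lieb lemma, and
$\|\nabla u_n\|_2^2=\|\nabla u\|_2^2+\|\nabla r_n\|_2^2+o(1)$ by weak
convergence.
\end{proof}

\section{Existence of a minimizer}

In this section and the next, $\|\rho\|_{6/5}\le\rho_0$. We start with the key
step.

\begin{lemma}\label{lem:key}
If $u$ attains $\ell$, then $2R(u)<(p-1)P(u)$ and $\|u\|_2^2=\mu$.
\end{lemma}

\begin{proof}
We have $u\in\Sigma$ and $\|u_\lambda\|_2=\|u\|_2$. Using in turn
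Lemma \ref{lem:est}, the minimality of $u$ and $W\ge0$, we get
\begin{equation}\label{eq:key}
\lambda^2E_\infty(u)\le E(u)\le E(u_\lambda)\le E_\infty(u_\lambda).
\end{equation}
By \eqref{eq:dil}, this forces $2R(u)\le P(u)<(p-1)P(u)$. Consequently
\[
\frac{d}{dt}Q(tu)\Big|_{t=1}=\frac{2R(u)-(p-1)P(u)}{\|u\|_2^2}<0 .
\]
Thus $Q(tu)<\ell$ for all $t>1$ close to $1$, which is impossible if
$\|u\|_2^2<\mu$.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $0<\|u_n\|_2^2\le\mu$ and $Q(u_n)\to\ell$. Then a subsequence of
$\{u_n\}$ converges in $H^1$ to a function that attains $\ell$.
\end{lemma}

\begin{proof}
Put $F(v):=E(v)-\ell\|v\|_2^2$. Then $F(v)\ge0$ whenever $\|v\|_2^2\le\mu$,
and $F(u_n)\to0$. We may assume that $u_n\in\Sigma$. By Lemma \ref{lem:est}
the sequence is bounded in $H^1$, so we may also assume that $u_n\to u$ weakly
in $H^1$ and a.e. The lemma follows from the two steps below.

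\smallskip
\textit{Step 1. Suppose that $\|v_n\|_2^2\le\mu$, $F(v_n)\to0$, and
$v_n\to v\ne0$ weakly in $H^1$ and a.e. Then $v$ attains $\ell$ and
$v_n\to v$ in $H^1$.}

We have $\|v\|_2^2\le\mu$, and $r_n:=v_n-v$ satisfies
\begin{equation}\label{eq:mass}
\|r_n\|_2^2=\|v_n\|_2^2-\|v\|_2^2+o(1)\le\mu-\|v\|_2^2+o(1).
\end{equation}
Hence $F(v)\ge0$ and, for large $n$, $F(r_n)\ge0$. On the other hand,
Lemma \ref{lem:split} and \eqref{eq:mass} give
$F(v)+F(r_n)\le F(v_n)+o(1)=o(1)$. Therefore $F(v)=0$ and $F(r_n)\to0$.
So $v$ attains $\ell$, and $\|v\|_2^2=\mu$ by Lemma \ref{lem:key}. Now
\eqref{eq:mass} shows that $r_n\to0$ in $L^2$, whence $P(r_n)\to0$ by the
Gagliardo-Nirenberg inequality. Since $\ell<0$ and $R\ge0$, we conclude that
\[
\tfrac12\|\nabla r_n\|_2^2\le F(r_n)+P(r_n)+W(r_n)\to0 .
\]

\smallskip
\textit{Step 2. The weak limit $u$ is not zero.}

Let $\Gamma_k:=k+(0,1)^3$ for $k\in\Z^3$, and
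$s_n:=\sup_k\|u_n\|_{L^{p+1}(\Gamma_k)}$. Lemma \ref{lem:est} and the Sobolev
inequality on each cube give
\[
\frac a{\lambda^2}\|u_n\|_2^2\le-E_\infty(u_n)\le P(u_n)
\le Cs_n^{p-1}\sum_k\|u_n\|_{H^1(\Gamma_k)}^2
\le CKs_n^{p-1}\|u_n\|_2^2 .
\]
Thus $\inf_ns_n>0$, and suitable translates $v_n:=u_n(\cdot+k_n)$ stay away
from $0$ in $L^{p+1}(\Gamma_0)$. By the Rellich theorem, along a subsequence
$v_n\to v\ne0$ weakly in $H^1$ and a.e.

Suppose that $u=0$. Then $W(u_n)\to0$ by Lemma \ref{lem:split}. The functional
$F+W=E_\infty-\ell\|\cdot\|_2^2$ is translation invariant, so
\[
F(v_n)+W(v_n)=F(u_n)+W(u_n)\to0 .
\]
Both terms on the left are nonnegative, hence both tend to $0$. By Step 1,
$v_n\to v$ in $H^1$, and so $W(v)=0$. This contradicts $v\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:comp}, $\ell$ is attained, and by Lemma \ref{lem:key} it is
attained only on $B(\mu)$. Hence $\inf_{B(\mu)}E=\ell\mu$. Since
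$\mathcal E-E$ is constant, $\mathcal M(\mu)$ is exactly the nonempty set of
functions attaining $\ell$. Moreover, Lemma \ref{lem:comp} applies to every
minimizing sequence of \eqref{eq:min}.

Let $u\in\mathcal M(\mu)$. The Lagrange multiplier rule gives $\omega\in\R$
such that $E'(u)+\omega u=0$ in $H^{-1}$, which is \eqref{eq:SP} with
$\phi=\phi_u$. Testing with $u$ and using Lemma \ref{lem:key}, we find
\[
\omega\mu=-\frac d{dt}E(tu)\Big|_{t=1}
=-2E(u)+(p-1)P(u)-2R(u)>-2\ell\mu>0 . \qedhere
\]
\end{proof}

\section{Stability of standing waves}

For the Cauchy problem we quote a special case of
\cite[Corollary 4.3.3]{Ca}.

\begin{proposition}\label{prop:cauchy}
Let $1<p<5$, let $V\in L^6(\R^3)$ be real, and let
$G\in L^2(\R^3)+L^\infty(\R^3)$ be real and even. For every $\psi_0\in H^1$,
the problem
\[
i\psi_t+\Delta\psi+V\psi+(G*|\psi|^2)\psi+|\psi|^{p-1}\psi=0,\qquad
\psi(0)=\psi_0,
\]
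has a unique maximal solution $\psi\in C([0,T),H^1)$. Its mass and energy are
conserved, and $T=\infty$ if $\|\psi(t)\|_{H^1}$ remains bounded.
\end{proposition}

Problem \eqref{eq:TSP} has this form with $G=-\frac{e^2}{8\pi|x|}$ and
$V=-G*\rho$, which belongs to $L^6$ by \eqref{eq:HLS} and duality. For
$\psi_0\ne0$, both $\|\psi(t)\|_2$ and $Q(\psi(t))$ are conserved. Hence
\eqref{eq:coer} bounds $\|\psi(t)\|_{H^1}$, and the solution is global.

\begin{proof}[Proof of Theorem \ref{thm:stab}]
We use the argument of Cazenave and Lions \cite{CL}. The set
$\mathcal M(\mu)$ is bounded in $H^1$, and the Sobolev inequality gives
\[
\|\nabla(\phi_v-\phi_u)\|_2\le C\big\||v|^2-|u|^2\big\|_{6/5}
\le C\big(\|v\|_{H^1}+\|u\|_{H^1}\big)\|v-u\|_{H^1}.
\]
So only the $H^1$-distance from $\psi(t)$ to $\mathcal M(\mu)$ has to be
controlled.

If this fails, there are solutions $\psi_n$ and times $t_n>0$ such that
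$\operatorname{dist}(\psi_n(0),\mathcal M(\mu))\to0$, while
$w_n:=\psi_n(t_n)$ satisfies
$\inf_n\operatorname{dist}(w_n,\mathcal M(\mu))>0$. The energy is uniformly
continuous on bounded subsets of $H^1$, so the conservation laws give
$\|w_n\|_2^2\to\mu$ and $\mathcal E(w_n)\to\mathcal C(\mu)$. By
\eqref{eq:coer}, $\{w_n\}$ is bounded in $H^1$. Therefore
$\sqrt\mu\,w_n/\|w_n\|_2$ differs from $w_n$ by $o(1)$ in $H^1$ and is a
minimizing sequence for \eqref{eq:min}. By Theorem \ref{thm:main}, a
subsequence of $\{w_n\}$ converges to an element of $\mathcal M(\mu)$, a
contradiction.
\end{proof}

\section{Concluding remark and an open problem}

Characteristic functions need no separate argument. Let
$\rho=\sum_{i=1}^m\alpha_i\chi_{\Omega_i}$, where $\alpha_i>0$ and the
$\Omega_i$ are measurable sets of finite positive measure. By the triangle
inequality, Theorems \ref{thm:main} and \ref{thm:stab} apply as soon as
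\[
\sum_{i=1}^m\alpha_i|\Omega_i|^{5/6}\le\rho_0 .
\]
In \cite[Theorem 6.3]{CW} the sets are bounded and smooth, and
$|\Omega_i|^{5/6}$ is replaced by a quantity coming from a sharp trace
inequality. That quantity is at least a universal constant times
$|\Omega_i|^{5/6}$ \cite[Remark 6.2]{CW}, so this theorem is also a special
case of Theorem \ref{thm:main}.

The smallness of $\rho$ entered only through Lemma \ref{lem:est}. Colin and
Watanabe \cite[Section 7]{CW} ask whether minimizers can fail to exist when
$\rho$ is large. The present argument does not decide this question.

\begin{thebibliography}{99}

\bibitem{BS1} J.~Bellazzini, G.~Siciliano,
\textit{Stable standing waves for a class of nonlinear Schr\"odinger-Poisson
equations}, Z. Angew. Math. Phys. \textbf{62} (2011), 267--280.

\bibitem{BS2} J.~Bellazzini, G.~Siciliano,
\textit{Scaling properties of functionals and existence of constrained
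minimizers}, J. Funct. Anal. \textbf{261} (2011), 2486--2507.

\bibitem{Ben} K.~Benmlih,
\textit{Stationary solutions for a Schr\"odinger-Poisson system in $\R^3$},
Electron. J. Differ. Equ. Conf. \textbf{9} (2002), 65--76.

\bibitem{BM} B.~Bieganowski, J.~Mederski,
\textit{Normalized ground states of the nonlinear Schr\"odinger equation with
at least mass critical growth}, J. Funct. Anal. \textbf{280} (2021), 108989.

\bibitem{BL} H.~Brezis, E.~H.~Lieb,
\textit{A relation between pointwise convergence of functions and convergence
of functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

\bibitem{Ca} T.~Cazenave,
\textit{Semilinear Schr\"odinger Equations}, Courant Lecture Notes in
Mathematics 10, Amer. Math. Soc., 2003.

\bibitem{CL} T.~Cazenave, P.-L.~Lions,
\textit{Orbital stability of standing waves for some nonlinear Schr\"odinger
equations}, Comm. Math. Phys. \textbf{85} (1982), 549--561.

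\bibitem{CW} M.~Colin, T.~Watanabe,
\textit{Stable standing waves for Nonlinear Schr\"odinger-Poisson system with
a doping profile}, arXiv:2409.01842.

\bibitem{CW2} M.~Colin, T.~Watanabe,
\textit{Ground state solutions for Schr\"odinger-Poisson system with a doping
profile}, arXiv:2411.02103.

\bibitem{CW3} M.~Colin, T.~Watanabe,
\textit{Strong instability of standing waves for $L^2$-supercritical
Schr\"odinger-Poisson system with a doping profile}, arXiv:2411.03991.

\bibitem{FL} R.~L.~Frank, E.~H.~Lieb,
\textit{A compactness lemma and its application to the existence of
minimizers for the liquid drop model}, SIAM J. Math. Anal. \textbf{47}
(2015), 4436--4450.

\bibitem{HHZ} X.~Hao, S.~Huang, H.~Zhang,
\textit{Existence of ground state solutions to nonlinear
Schr\"odinger-Poisson system with doping profile and coercive potential},
Wuhan Univ. J. Nat. Sci. \textbf{31} (2026), 281--290.

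\bibitem{JL} L.~Jeanjean, T.~Luo,
\textit{Sharp nonexistence results of prescribed $L^2$-norm solutions for
some class of Schr\"odinger-Poisson and quasi-linear equations},
Z. Angew. Math. Phys. \textbf{64} (2013), 937--954.

\bibitem{LL} E.~H.~Lieb, M.~Loss,
\textit{Analysis}, 2nd ed., Graduate Studies in Mathematics 14,
Amer. Math. Soc., 2001.

\bibitem{L} P.-L.~Lions,
\textit{The concentration-compactness principle in the calculus of
variations. The locally compact case, parts 1 and 2},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 109--145
and 223--283.

\bibitem{MRS} P.~A.~Markowich, C.~A.~Ringhofer, C.~Schmeiser,
\textit{Semiconductor Equations}, Springer, 1990.

\bibitem{XL} Y.~Xu, H.~Luo,
\textit{Normalized solutions for nonautonomous Schr\"odinger-Poisson
equations}, arXiv:2312.00473.

\bibitem{ZZ} X.~Zhong, W.~Zou,
\textit{A new deduction of the strict sub-additive inequality and its
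application: ground state normalized solution to Schr\"odinger equations with
potential}, Differential Integral Equations \textbf{36} (2023), 133--160.

\end{thebibliography}

\end{document}
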